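\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mmod}{\text{-mod}}
\newcommand{\seg}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\scap}{sc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
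\DeclareMathOperator{\rad}{rad}

\title[Periplectic Khovanov algebras in positive characteristic]{Khovanov algebras for the periplectic supergroup in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nehme has identified the complex finite dimensional representations of the periplectic supergroup $P(n)$ with modules over a diagram algebra $\K_n$. We extend this equivalence to algebraically closed fields of odd characteristic $p$. For an interval $I$ of at most $p$ integers, the $P(n)$-modules with all weights in $I^n$ are the modules over an explicit quotient of $\K_n$, compatibly with translation functors and Kac modules. No relation between $n$ and $p$ is assumed, and for $n\geq2$ the statement fails for every longer interval. We also show that an irreducible complex module stays irreducible modulo $p$ if its weights lie in $I^n$ for an interval of $p+1$ integers. This gives the irreducible characters for the whole closed fundamental alcove.
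\end{abstract}
\maketitle

\section*{Introduction}

The periplectic supergroup $P(n)$ is the group of symmetries of an odd non-degenerate form on a superspace $V$ of dimension $(n|n)$. Its even part is $GL_n$, and its irreducible modules are labelled by the set $\Lambda_n$ of strictly decreasing sequences of $n$ integers.

Over $\C$ its finite dimensional representations are now well understood. Translation functors $\Theta_j$ were constructed in \cite{BDE19} and used there to compute decomposition numbers. Following the model of \cite{BS12} for $GL(m|n)$, Nehme \cite{Neh23} then defined an algebra $\K_n$ with a basis of circle diagrams. His main theorem is an equivalence between $\K_n\mmod$ and the category of $P(n)$-modules which respects translation functors and highest weight structures.

Much less is known over an algebraically closed field $k$ of characteristic $p>2$. The irreducible modules are classified \cite{Shi20}, and so are the blocks, both for $P(n)$ \cite{MZ25} and for the periplectic Brauer algebra \cite{BCD19}. Ren \cite{Ren26} has decomposed the Kac modules of the derived Lie superalgebra for $n=3$. On the other hand, all structure constants of $\K_n$ are $0$ or $1$, so this algebra is defined over every field.

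\underline{Question:} Which representations of $P(n)$ over $k$ are described by $\K_n$?

One cannot expect all of them, since every $GL_n$-module gives a $P(n)$-module by Frobenius twist. We measure the size of a module by the coordinates of its weights. For a finite interval $I\subset\Z$, let $\cF_n(I)$ be the category of modules all of whose weights lie in $I^n$. These Serre subcategories exhaust the category of finite dimensional modules. Over $\C$, the irreducible module $\cL(\lambda)$ lies in $\cF_n(I)$ exactly when the innermost caps of the cap diagram of $\lambda$ end in $I$. We write $\Lambda_n(I)$ for the set of these $\lambda$.

\begin{thmintro}\label{A}
If $|I|\leq p+1$ and $\lambda\in\Lambda_n(I)$, then $\cL(\lambda)$ stays irreducible modulo $p$. For every $n\geq2$ this fails when $|I|=p+2$.
\end{thmintro}

The bound does not involve $n$. Nothing of this kind holds for $GL_n$, whose module $\mathfrak{sl}_n$ has weights in $[-1,1]^n$ and is reducible when $p$ divides $n$. In particular, the modules we consider need not be semisimple over $GL_n$.

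Let $\K_n(I)$ be the quotient of $\K_n$ by the idempotents $e_\mu$ with $\mu\notin\Lambda_n(I)$. It again has a basis of circle diagrams.

\begin{thmintro}[Main theorem]\label{B}
Let $I=[l,r]$. If $|I|\leq p$, then for every $n$ there is an equivalence of categories over $k$
\[
\Psi\colon\K_n(I)\mmod\longrightarrow\cF_n(I).
\]
It intertwines the diagrammatic functor $\theta_j$ with $\Theta_j$ for $l<j<r$. It sends those standard and costandard $\K_n$-modules which are $\K_n(I)$-modules to thick and thin Kac modules. If $|I|>p$ and $n\geq2$, the two categories are not equivalent.
\end{thmintro}

Nehme's theorem is the case of characteristic zero, where there is no bound on $|I|$, and we use it as an input. His proof goes through tensor powers $V^{\otimes d}$ that contain projective modules. For large $n$ their weights leave every interval of $p$ integers, so we argue differently. We construct exact functors $F_j$ from $P(n)$-modules to $P(n-1)$-modules which erase an innermost cap and preserve the property of having an irreducible head. Induction on $n$ then determines the submodules of every indecomposable projective object of $\cF_n(I)$. It follows that the non-zero structure constants of an integral form are units, and these can be scaled to $1$.

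The functors $F_j$ combine the translation functors of \cite{BDE19} with the classical passage to an extreme weight face \cite{Smi82}. Induction by removing a small cap is familiar from \cite{BS12}. Translation arguments with cap diagrams in characteristic $p$ appear in the work of Li and Tange \cite{LT} on the symplectic group.

\subsection*{Applications and consequences}
\begin{itemize}
\item The irreducible modules with highest weight in the closed fundamental alcove have the same characters as over $\C$.
\item For $|I|\leq p$, the groups $\Ext^1$ between irreducible modules in $\cF_n(I)$ are given by the diagrammatic rule of \cite{Neh23}.
\item For $p>2d$ and every $n$, the indecomposable summands of $V^{\otimes d}$ and the dimensions of the homomorphism spaces between them are as over $\C$.
\end{itemize}

\section{The category $\cF_n(I)$ and the algebra $\K_n(I)$}

Throughout, $\bF$ is $\C$ or $k$, and $I=[l,r]$ is a finite interval of integers.

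\subsection{Representations of $P(n)$}
Let $V$ have even basis vectors $v_1,\dots,v_n$ and odd basis vectors $v_{\bar1},\dots,v_{\bar n}$, with form $\beta(v_i,v_{\bar j})=\beta(v_{\bar j},v_i)=\delta_{ij}$. In terms of matrix units, the Lie superalgebra $\g=\g_0\oplus\g_1\oplus\g_{-1}$ of $P(n)$ is spanned by
\[
X_{ij}=-X_{\bar j\bar i}=e_{ij}-e_{\bar j\bar i},\qquad X_{i\bar j}=e_{i\bar j}+e_{j\bar i},\qquad X_{\bar ij}=e_{\bar ij}-e_{\bar ji}.
\]
If $U$ is the natural $GL_n$-module, then $\g_0=\mathfrak{gl}(U)$, $\g_1\cong S^2U$ and $\g_{-1}\cong\Lambda^2U^*$.

A $P(n)$-module is a finite dimensional $GL_n$-supermodule with a compatible action of $\g$. Equivalently, it is a finite dimensional weight module over the distribution algebra $\cU$. The latter has a PBW basis involving divided powers of the even root vectors. The entries of a weight $\xi\in\Z^n$ are its \emph{coordinates}, and their sum $|\xi|$ is its \emph{degree}.

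The category of $P(n)$-modules is the direct sum of two subcategories exchanged by parity shift. In one of them, the weight space of $\xi$ has parity $\lfloor|\xi|/2\rfloor$. We call this one $\cF_n$ and ignore parity shifts from now on. We let $\cF_0$ be the category of finite dimensional vector spaces.

We regard $\lambda=(\lambda_1>\dots>\lambda_n)\in\Lambda_n$ as a subset of $\Z$. An irreducible module is determined by its component of lowest degree, which is an irreducible $GL_n$-module, see \cite{Shi20} and \cite[\S1]{MZ25}. We write $L(\lambda)$ if this component has highest weight $(\lambda_i-n+i)_{1\leq i\leq n}$. For $\omega_j=\{j,j+1,\dots,j+n-1\}$ we get $L(\omega_j)=\det^j$.

The thick Kac module $\Delta(\lambda)$ is induced from the Weyl module of this highest weight, with $\g_{-1}$ acting by zero. The thin Kac module $\nabla(\lambda)$ is coinduced from the dual Weyl module, with $\g_1$ acting by zero. They have head, respectively socle, $L(\lambda)$, and their characters do not depend on $\bF$.

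Over $\C$ we write $\cL(\lambda)$ for $L(\lambda)$ and $\cP(\lambda)$ for its projective cover. We fix an embedding $\Z_p\subset\C$. Each $\cL(\lambda)$ contains a $\Z_p$-lattice stable under the integral form of $\cU$, and $\overline{\cL}(\lambda)$ denotes its reduction to $k$. The composition factors of the reduction are determined by the character.

The operator $\Omega$ of \cite[\S4]{BDE19} is the natural endomorphism of $M\otimes V$ given by
\begin{equation}\label{Omega}
\Omega(m\otimes v_a)=\sum_b(-1)^{|b|+(|a|+|b|)|m|}\,X_{ab}m\otimes v_b .
\end{equation}
Here $b$ runs over all $2n$ indices and $|b|$ is the parity of $v_b$. For $j\in\Z$, let $\Theta_jM$ be the generalized eigenspace of $\Omega$ for the image of $j$ in $\bF$. This defines an exact functor.

\subsection{Cap diagrams}
The \emph{cap diagram} $\overline\lambda$ is drawn on $\Z$. Going from left to right, join each $x\in\lambda$ by a cap to the nearest unused point to its left. All remaining points carry upward rays. (In \cite{Neh23} the picture is shifted by $\frac32$.) The \emph{small caps} are those of the form $(j-1,j)$, and we record them in the set
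\[
\scap(\lambda)=\{j\in\lambda\mid j-1\notin\lambda\}.
\]
Thus $\min\scap(\lambda)=\min\lambda$, and $\scap(\lambda)=\{j\}$ only for $\lambda=\omega_j$. We put $\Lambda_n(I)=\{\lambda\mid\scap(\lambda)\subseteq I\}$. Let $\lambda^*$ be obtained by reflecting $\overline\lambda$ via $x\mapsto-1-x$. Then $\scap(\lambda^*)=-\scap(\lambda)$.

\begin{defi}
To obtain $t_j\lambda\in\Lambda_n$, connect the points $j-1$ and $j$ of $\overline\lambda$ from below and then insert a new small cap $(j-1,j)$. To obtain $\partial_j\lambda\in\Lambda_{n-1}$, connect the points $j-2$ and $j-1$ from below, delete them, and move all other points one step towards the gap. If the connection closes a circle or joins two rays, the result is the symbol $0$. We set $t_j0=\partial_j0=0$.
\end{defi}

\begin{ex}
For $\lambda=\{4,1,0\}$ the caps are $(-1,0)$, $(-2,1)$ and $(3,4)$. We have $\scap(\lambda)=\{0,4\}$, $t_3\lambda=\{3,1,0\}$, $\partial_0\lambda=\{3,0\}$ and $\partial_4\lambda=\{2,1\}$.
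\end{ex}

\begin{lem}\label{isotopy}
\begin{enumerate}
\item If $j\in\scap(\lambda)$, then $\partial_j$ erases this small cap:
\[
\partial_j\lambda=\{x+1\mid x\in\lambda,\ x<j\}\cup\{x-1\mid x\in\lambda,\ x>j\}.
\]
This is a bijection from $\{\lambda\mid j\in\scap(\lambda)\}$ to $\Lambda_{n-1}$, and $(\partial_j\lambda)^*=\partial_{-j}\lambda^*$.
\item $\partial_{j-1}t_{j-1}=\partial_j=\partial_jt_jt_{j-1}$, and $\partial_it_j=t_{j-1}\partial_i$ for $i<j$.
\item $t_{j-1}$ is a bijection from $\{\lambda\mid j\in\scap(\lambda)\}$ to $\{\lambda\mid j-1\in\scap(\lambda)\}$, with inverse $t_j$.
\item If $t_j\lambda\neq0$, then $j\notin\scap(\lambda)$ and $\scap(\lambda)\subseteq\scap(t_j\lambda)\cup\{j-1,j+1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1)--(3) follow by straightening a zigzag, or by interchanging two operations on disjoint pairs of points. For (4), a small cap at $j$ would close a circle, and $t_j$ does not touch a small cap at $i$ with $|i-j|\geq2$.
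\end{proof}

\subsection{The complex case}
The \emph{cup diagram} $\underline\nu$ is $\overline\nu$ turned upside down and shifted one step to the left. Drawing it underneath $\overline\lambda$ gives a circle diagram. We denote this diagram by $x_{\nu\lambda}$ if each of its components is a line from bottom to top, and put $x_{\nu\lambda}=0$ otherwise.

The algebra $\K_n$ of \cite[\S4]{Neh23} has the non-zero $x_{\nu\lambda}$ as a basis, and the $e_\lambda=x_{\lambda\lambda}$ are orthogonal idempotents. A surgery rule, which does not involve the field, decides whether $x_{\nu\mu}x_{\mu\lambda}$ equals $x_{\nu\lambda}$ or $0$. The functor $\theta_j$ is given by tensoring with a bimodule $G_j$, see \cite[\S5]{Neh23}. This bimodule also has a basis of diagrams, at most one in each $e_\nu G_je_\lambda$, with structure constants $0$ and $1$. The standard and costandard $\K_n$-modules have diagram bases as well. Over any field they have irreducible head, respectively socle, and their composition factors do not depend on the field.

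We will use the following results.

\begin{thm}[{\cite[\S\S4, 7]{BDE19}, \cite[\S6, \S7.1]{Neh23}}]\label{complex}
Let $\bF=\C$.
\begin{enumerate}
\item There is an equivalence $\K_n\mmod\to\cF_n$ which sends $\K_ne_\lambda$ to $\cP(\lambda)$, sends standard and costandard modules to $\Delta(\lambda)$ and $\nabla(\lambda)$, and intertwines $\theta_j$ and $\Theta_j$.
\item The eigenvalues of $\Omega$ are integers, $\Theta_{j+1}$ is left adjoint to $\Theta_j$, and $\Theta_{j+1}\cP(\lambda)\cong\cP(t_j\lambda)$, where $\cP(0)=0$.
\item $\cL(\lambda)^*\cong\cL(\lambda^*)$.
\end{enumerate}
\end{thm}

By adjunction, (2) gives
\begin{equation}\label{mult}
[\Theta_j\cL(\mu):\cL(\kappa)]=\delta_{\mu,t_j\kappa}.
\end{equation}
By Lemma~\ref{isotopy}, $\Theta_j\cL(\mu)$ is therefore non-zero exactly when $j\in\scap(\mu)$, and its composition factors satisfy
\begin{equation}\label{newcaps}
\scap(\kappa)\subseteq\scap(\mu)\cup\{j-1,j+1\}.
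\end{equation}

Define $\seg\lambda\nu=\{\mu\in\Lambda_n\mid x_{\nu\mu}x_{\mu\lambda}\neq0\}$. For $\mu\in\seg\lambda\nu$, associativity gives
\begin{equation}\label{assoc}
\begin{aligned}
\kappa\in\seg\lambda\mu&\ \Longrightarrow\ \kappa\in\seg\lambda\nu\text{ and }\mu\in\seg\kappa\nu,\\
\kappa\in\seg\mu\nu&\ \Longrightarrow\ \kappa\in\seg\lambda\nu\text{ and }\mu\in\seg\lambda\kappa.
\end{aligned}
\end{equation}

The module $\cP(\lambda)$ is multiplicity free. So for $x_{\nu\lambda}\neq0$ there is a unique complex module $\cM(\lambda,\nu)$ with head $\cL(\lambda)$ and socle $\cL(\nu)$. Its composition factors are labelled by $\seg\lambda\nu$, and it contains $\cM(\mu,\nu)$ for each $\mu\in\seg\lambda\nu$. Dualizing shows that $\seg\lambda\nu^*=\seg{\nu^*}{\lambda^*}$.

\begin{lem}\label{twocaps}
Let $x_{\nu\lambda}\neq0$, $i\in\scap(\lambda)$ and $j\in\scap(\nu)$. Then $j-i\neq1$. If $j-i\notin\{-1,2\}$, then there is $\kappa\in\seg\lambda\nu$ with $i,j\in\scap(\kappa)$.
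\end{lem}
\begin{proof}
The module $\Theta_j\cM(\lambda,\nu)$ is a non-zero quotient of $\cP(t_{j-1}\lambda)$. Hence $t_{j-1}\lambda\neq0$, and so $j-1\neq i$. By \eqref{mult}, the weight $\kappa=t_jt_{j-1}\lambda$ labels a composition factor of $\cM(\lambda,\nu)$, and $j\in\scap(\kappa)$. If $j\notin\{i-1,i,i+1,i+2\}$, then neither $t_{j-1}$ nor $t_j$ touches the small cap at $i$. If $j=i$, there is nothing more to show.
\end{proof}

\begin{defi}
Let $\K_n(I)$ be the quotient of $\K_n$ by the ideal generated by all $e_\mu$ with $\mu\notin\Lambda_n(I)$. Put $G_j(I)=G_j\otimes_{\K_n}\K_n(I)$.
\end{defi}

Over any field, $\K_n(I)$ has as a basis the non-zero $x_{\nu\lambda}$ with $\seg\lambda\nu\subseteq\Lambda_n(I)$. Likewise $G_j(I)$ has a basis of diagrams which does not depend on the field. For $l<j<r$ it is a $\K_n(I)$-bimodule by \eqref{newcaps}, so $\theta_j$ acts on $\K_n(I)\mmod$.

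\section{Faces and translation functors}

\subsection{Faces}
For $a\in\Z$, let $E_aM$ be the sum of the weight spaces of $M$ with last coordinate $a$. This is an exact functor $\cF_n\to\cF_{n-1}$. It commutes with reduction modulo $p$, and $(E_aM)^*\cong E_{-a}(M^*)$. The next lemma is a version of the theorem of \cite{Smi82}.

\begin{lem}\label{face}
\begin{enumerate}
\item Suppose that $a$ is a lower or an upper bound for the coordinates of the weights of $M$. If $M$ has irreducible head $L$ and $E_aL\neq0$, then $E_aM$ has irreducible head $E_aL$.
\item The smallest coordinate of a weight of $L(\lambda)$ is $j=\min\lambda$, and we have $E_jL(\lambda)\cong L(\partial_j\lambda)$.
\item $\cL(\lambda)\in\cF_n(I)$ if and only if $\lambda\in\Lambda_n(I)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Sort the root vectors by the sign of the last coordinate of their weight. Those of one sign, and their divided powers, kill $E_aM$. By the PBW theorem, $E_a(\cU N)=N$ for every submodule $N\subseteq E_aM$. If $N$ is proper, then $\cU N\subseteq\rad M$, and so $N\subseteq E_a\rad M$.

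(2) The module $L(\lambda)$ is generated over $\g_1$ by its lowest component, and $\g_1$ does not decrease any coordinate. This gives the first claim. By (1), $E_jL(\lambda)$ is irreducible. Its lowest component has highest weight $(\lambda_i-n+i)_{i<n}$, which corresponds to $\partial_j\lambda$.

(3) Apply (2) to $\cL(\lambda)$ and to $\cL(\lambda)^*\cong\cL(\lambda^*)$.
\end{proof}

\subsection{Translation functors modulo $p$}
Let $\bF=k$. If $M$ is the reduction of a lattice in a complex module $\cM$, then the Fitting decomposition for $\Omega$ shows that
\begin{equation}\label{red}
\Theta_jM\text{ is the reduction of a lattice in }\bigoplus_{i\equiv j\bmod p}\Theta_i\cM .
\end{equation}

The adjunction $(\Theta_{j+1},\Theta_j)$ also holds over $k$. Indeed, the proof in \cite{BDE19} rests on the identity
\[
(1\otimes\beta)\circ\Omega_{M\otimes V}=(1\otimes\beta)\circ(\Omega_M\otimes1+1)\colon M\otimes V\otimes V\to M,
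\]
which has integer coefficients. It says that the isomorphism $\Hom(M\otimes V,N)\cong\Hom(M,N\otimes V)$ given by $\beta$ turns precomposition with $\Omega_M$ into postcomposition with $\Omega_N+1$.

\begin{lem}\label{lower}
If $j=\min\mu$, then $L(t_{j-1}\mu)$ is a composition factor of $\Theta_jL(\mu)$.
\end{lem}
\begin{proof}
All coordinates in $L(\mu)\otimes V$ are at least $j-1$, and $E_{j-1}(L(\mu)\otimes V)=E_jL(\mu)\otimes v_{\bar n}$. For $m\in E_jL(\mu)$ and $b\neq\bar n$ we have $X_{\bar nb}m=0$. So \eqref{Omega} gives $\Omega(m\otimes v_{\bar n})=X_{nn}m\otimes v_{\bar n}=j\,m\otimes v_{\bar n}$. Therefore
\[
E_{j-1}\Theta_jL(\mu)\cong L(\partial_j\mu)=L(\partial_{j-1}t_{j-1}\mu).
\]
The claim follows from Lemma~\ref{face}(2), since $\partial_{j-1}$ is injective on weights with minimum $j-1$.
\end{proof}

\section{Irreducible modules in characteristic $p$}

In this section $\bF=k$.

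\begin{thm}\label{irred}
If $|I|\leq p+1$ and $\lambda\in\Lambda_n(I)$, then $\overline{\cL}(\lambda)\cong L(\lambda)$.
\end{thm}
\begin{proof}
Put $d_{\lambda\mu}=[\overline{\cL}(\lambda):L(\mu)]$. It suffices to show that $d_{\lambda\mu}\leq\delta_{\lambda\mu}$ for all $\lambda\in\Lambda_n(I)$ and $\mu\in\Lambda_n$. We use induction on $n$, the case $n=0$ being trivial, and then induction on $j=\min\mu$. We may assume that $L(\mu)\in\cF_n(I)$, so that $j\in I$.

Let $j=l$. By Lemma~\ref{face}, $d_{\lambda\mu}=[E_l\overline{\cL}(\lambda):L(\partial_l\mu)]$. The module $E_l\cL(\lambda)$ is zero unless $\min\lambda=l$, in which case it is $\cL(\partial_l\lambda)\in\cF_{n-1}(I)$. The claim follows by induction on $n$.

Let $l<j<r$ and put $\kappa=t_{j-1}\mu$, so that $\min\kappa=j-1$ and $t_j\kappa=\mu$. No other element of $I$ is congruent to $j$ modulo $p$. By \eqref{red}, $\Theta_j\overline{\cL}(\lambda)$ is therefore a reduction of $\Theta_j\cL(\lambda)$. The composition factors of the latter have labels in $\Lambda_n(I)$ by \eqref{newcaps}. Now Lemma~\ref{lower}, the induction hypothesis for $\kappa$, and \eqref{mult} give
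\[
d_{\lambda\mu}\leq[\Theta_j\overline{\cL}(\lambda):L(\kappa)]\leq[\Theta_j\cL(\lambda):\cL(\kappa)]=\delta_{\lambda\mu}.
\]

Let $j=r$. Then $(r,\dots,r)$ is the only weight of $L(\mu)$, so $L(\mu)=\det^r$. Dualize and apply the first case to the interval $-I$.
\end{proof}

\begin{cor}\label{simples}
If $|I|\leq p$, then the irreducible objects of $\cF_n(I)$ are the $L(\mu)$ with $\mu\in\Lambda_n(I)$, and $L(\mu)^*\cong L(\mu^*)$ for these $\mu$.
\end{cor}
\begin{proof}
Let $L(\mu)\in\cF_n(I)$ and $j=\min\mu$. Then $L(\partial_j\mu)\in\cF_{n-1}(I)$, so $\scap(\partial_j\mu)\subseteq I$ by induction on $n$. Hence
\[
\scap(\mu)\subseteq\{j\}\cup(\scap(\partial_j\mu)+1)\subseteq[l,r+1].
\]
By Theorem~\ref{irred}, $L(\mu)$ has the character of $\cL(\mu)$. Thus $\mu\in\Lambda_n(I)$ by Lemma~\ref{face}(3). The remaining claims follow by comparing characters.
\end{proof}

\begin{cor}\label{multp}
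Suppose that $\scap(\mu)\cup\{j-1,j+1\}$ lies in an interval of $p+1$ integers, and that no element of $\scap(\mu)\setminus\{j\}$ is congruent to $j$ modulo $p$. Then $[\Theta_jL(\mu):L(\kappa)]=\delta_{\mu,t_j\kappa}$. In particular, this holds if $|I|\leq p$, $\mu\in\Lambda_n(I)$ and $j\in I$.
\end{cor}
\begin{proof}
Combine \eqref{mult}, \eqref{newcaps}, \eqref{red} and Theorem~\ref{irred}.
\end{proof}

\section{Removing small caps}

In this section either $\bF=\C$, or $\bF=k$ and $|I|\leq p$. In both cases $\Theta_j$ preserves $\cF_n(I)$ for $l<j<r$.

\begin{defi}
A module is \emph{$\lambda$-local} if it is zero or has head $L(\lambda)$. For the symbol $\lambda=0$, only the zero module is $\lambda$-local.
\end{defi}

Quotients of $\lambda$-local modules are $\lambda$-local. If $N$ is $\lambda$-local, then $\dim\Hom(N,X)\leq[X:L(\lambda)]$ for every module $X$.

\subsection{Action of translation functors on local modules}

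\begin{lem}\label{thetalocal}
If $N\in\cF_n(I)$ is $\lambda$-local and $l<j\leq r$, then $\Theta_jN$ is $t_{j-1}\lambda$-local.
\end{lem}
\begin{proof}
Over $\C$ this follows from Theorem~\ref{complex}(2), so let $\bF=k$. Put $J=I\cup\{j+1\}$. Every composition factor $L(\mu)$ of $\Theta_jN$ has $\mu\in\Lambda_n(J)$ by Corollary~\ref{multp}. The interval $J\cup\{j-2\}$ has at most $\max(|I|+1,4)\leq p+1$ elements, and no other element of $J$ is congruent to $j-1$. So Corollary~\ref{multp} also applies to $\Theta_{j-1}L(\mu)$, and
\[
\dim\Hom(\Theta_jN,L(\mu))=\dim\Hom(N,\Theta_{j-1}L(\mu))\leq\delta_{\mu,t_{j-1}\lambda}.\qedhere
\]
\end{proof}

The next lemma is a computation with \eqref{Omega}. It is proved in Appendix~\ref{app}.

\begin{lem}\label{commute}
If $M\in\cF_n(I)$ and $l+2\leq j\leq r$, then $E_l\Theta_jM\cong\Theta_{j-1}E_lM$.
\end{lem}

\subsection{The functors $F_j$}

\begin{defi}
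For $j\in I$, define exact functors $F_j\colon\cF_n(I)\to\cF_{n-1}(I)$ by
\[
F_l=E_l,\qquad F_j=F_{j-1}\Theta_j\quad(l<j<r),\qquad F_r=E_r.
\]
\end{defi}

\begin{prop}\label{F}
Let $j\in I$.
\begin{enumerate}
\item For $\mu\in\Lambda_n(I)$, the module $F_jL(\mu)$ is $L(\partial_j\mu)$ if $j\in\scap(\mu)$, and zero otherwise.
\item If $N\in\cF_n(I)$ is $\lambda$-local, then $F_jN$ is $\partial_j\lambda$-local.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $j=l$ this is Lemma~\ref{face}(2), and for $j=r$ it follows by duality. Let $l<j<r$. If $j\notin\scap(\mu)$, then $\Theta_jL(\mu)=0$. Otherwise $\Theta_jL(\mu)$ has exactly one composition factor with a small cap at $j-1$, namely $L(t_{j-1}\mu)$. Now use induction on $j$ and $\partial_{j-1}t_{j-1}=\partial_j$.

(2) We may assume $N\neq0$.

\emph{The case $j=l$.} We use induction on $i=\min\lambda$. For $i=l$, apply Lemma~\ref{face}.

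Let $l<i<r$. By Lemma~\ref{thetalocal}, $N'=\Theta_iN\in\cF_n(I)$ is $\kappa$-local for $\kappa=t_{i-1}\lambda$, and $\min\kappa=i-1$. The counit $\Theta_{i+1}N'\to N$ is surjective, because its composite with $N\to L(\lambda)$ is adjoint to the non-zero map $\Theta_iN\to\Theta_iL(\lambda)$. By Lemma~\ref{commute}, $E_lN$ is therefore a quotient of $\Theta_iE_lN'$. The module $E_lN'$ is $\partial_l\kappa$-local by induction. So $\Theta_iE_lN'$ is local by Lemma~\ref{thetalocal}, with label
\[
t_{i-1}\partial_l\kappa=\partial_lt_i\kappa=\partial_l\lambda .
\]

Let $l<i=r$, so that $\lambda=\omega_r$. Then $N$ is generated by a vector $v$ of weight $(r,\dots,r)$. Every element of $\cU$ that raises a coordinate kills $v$, so $N=\Lambda(\g_{-1})v$. In particular, all coordinates in $N$ are at least $r-n+1$.

Suppose that $E_lN\neq0$. Then $n\geq2$ and $\g_{-1}v\neq0$. The $GL_n$-module $\g_{-1}v\cong\Lambda^2U^*\otimes\det^r$ is irreducible and is the component of highest degree of $\rad N$. Thus $N^*$ has a composition factor $L(\eta)$ with lowest component $\Lambda^2U\otimes\det^{-r}$. Here $\eta+r=\{0,\dots,n-3\}\cup\{n-1,n\}$, so $n-1-r\in\scap(\eta)$. Since $\scap(\eta)\subseteq-I$ by Corollary~\ref{simples} or Lemma~\ref{face}(3), we obtain $l\leq r-n+1$. Hence $l=r-n+1$.

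It follows that $E_lN$ is generated over the odd negative part of the Lie superalgebra of $P(n-1)$ by the vector $X_{\bar n1}\cdots X_{\bar n,n-1}v$. This vector has weight $(r-1,\dots,r-1)$ and spans the component of highest degree. So $E_lN$ has head $\det^{r-1}$. On the other hand, $\partial_l$ joins the outermost cap of $\omega_r$ to the ray on its left, and the result is $\omega_{r-1}\in\Lambda_{n-1}$, as required.

\emph{The case $l<j<r$.} This follows by induction on $j$ from Lemma~\ref{thetalocal} and $\partial_{j-1}t_{j-1}=\partial_j$.

\emph{The case $j=r>l$.} The functors $E_r$ and $\Theta_r$ kill the same objects of $\cF_n(I)$. So we may assume that $\Theta_rN\neq0$. This module has head $L(t_{r-1}\lambda)$ by Lemma~\ref{thetalocal}.

Choose a minimal submodule $N_0\subseteq N$ with $\Theta_rN_0=\Theta_rN$. Then $E_rN_0=E_rN$. As $\Theta_rN$ is not the sum of two proper submodules, neither is $N_0$. So $N_0$ has an irreducible head $L(\mu)$, and $\Theta_rL(\mu)\neq0$ by minimality. Being a quotient of $\Theta_rN$, the module $\Theta_rL(\mu)$ has $L(t_{r-1}\lambda)$ as a composition factor. Hence $\mu=t_rt_{r-1}\lambda$. By Lemma~\ref{face}(1), $E_rN_0$ has head $L(\partial_r\mu)=L(\partial_r\lambda)$.
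\end{proof}

\section{Equivalence between $\K_n(I)\mmod$ and $\cF_n(I)$}

\subsection{Composition factors of local modules}
We first record how the combinatorics of $\K_n$ behaves when a small cap is removed.

\begin{lem}\label{rank}
Let $j\in\scap(\nu)$.
\begin{enumerate}
\item $x_{\nu\lambda}\neq0$ if and only if $\partial_j\lambda\neq0$ and $x_{\partial_j\nu,\partial_j\lambda}\neq0$.
\item If $\mu\in\seg\lambda\nu$ and $j\in\scap(\mu)$, then $\partial_j\mu\in\seg{\partial_j\lambda}{\partial_j\nu}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The cup diagram $\underline\nu$ has a cup joining $j-2$ and $j-1$. If $\partial_j\lambda=0$, this cup creates a circle or a line with both ends at the top. Otherwise, pushing it upwards is an isotopy from $\underline\nu\overline\lambda$ to $\underline{\partial_j\nu}\,\overline{\partial_j\lambda}$.

(2) Work over $\C$ with an interval containing all coordinates of $\cM(\lambda,\nu)$. By Proposition~\ref{F}, $F_j\cM(\lambda,\nu)$ is a quotient of $\cP(\partial_j\lambda)$. Its submodule $F_j\cM(\mu,\nu)$ is a quotient of $\cP(\partial_j\mu)$ and has $\cL(\partial_j\nu)$ as a composition factor. Hence there is a non-zero composite $\cP(\partial_j\nu)\to\cP(\partial_j\mu)\to\cP(\partial_j\lambda)$.
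\end{proof}

From now on $\bF=k$. We say that $\mu$ \emph{occurs} in $N$ if $[N:L(\mu)]\neq0$.

\begin{thm}\label{key}
Let $|I|\leq p$, let $N\in\cF_n(I)$ be $\lambda$-local, and suppose that $\nu$ occurs in $N$. Then $[N:L(\nu)]=1$, $x_{\nu\lambda}\neq0$, and every $\mu\in\seg\lambda\nu$ occurs in $N$.
\end{thm}
\begin{proof}
We use induction on $n$, for all $I$ at once. The case $n=0$ is trivial.

\emph{Step 1.} Choose $j\in\scap(\nu)$. By Proposition~\ref{F}, $F_jN$ is $\partial_j\lambda$-local, and $[N:L(\mu)]=[F_jN:L(\partial_j\mu)]$ whenever $j\in\scap(\mu)$. The induction hypothesis and Lemma~\ref{rank} give the first two claims. They also give the following statement, for every $\lambda$-local $N\in\cF_n(I)$ and every $\nu$ occurring in it:
\begin{equation}\label{shared}
\mu\in\seg\lambda\nu\ \text{ and }\ \scap(\mu)\cap\scap(\nu)\neq\emptyset\quad\Longrightarrow\quad\mu\text{ occurs in }N .
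\end{equation}

\emph{Step 2.} Let $M\in\cF_n(I)$ have head $L(\lambda)$ and socle $L(\nu)$, and suppose that $\mu\in\seg\lambda\nu$ does not occur in $M$. We claim that
\begin{equation}\label{exception}
(\lambda,\mu,\nu)=(\omega_i,\omega_{i+d},\omega_{i+2d})\quad\text{for some $i\in\Z$ and $d\in\{-1,2\}$.}
\end{equation}
Take any $i\in\scap(\lambda)$, $j\in\scap(\mu)$ and $m\in\scap(\nu)$. Suppose that $m-j\notin\{-1,2\}$. By Lemma~\ref{twocaps} there is $\kappa\in\seg\mu\nu$ with $j,m\in\scap(\kappa)$. By \eqref{assoc} we have $\kappa\in\seg\lambda\nu$ and $\mu\in\seg\lambda\kappa$. Two applications of \eqref{shared} show that first $\kappa$ and then $\mu$ occur in $M$, a contradiction.

So $m-j\in\{-1,2\}$. The same argument for $M^*\in\cF_n(-I)$ and $\mu^*\in\seg{\nu^*}{\lambda^*}$ gives $j-i\in\{-1,2\}$. Moreover $m-i\neq1$ by Lemma~\ref{twocaps}. Therefore $j-i=m-j$. This holds for all choices of $i$, $j$ and $m$, so each of the three weights has only one small cap. This proves \eqref{exception}.

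\emph{Step 3.} Suppose that some $\mu\in\seg\lambda\nu$ does not occur in $N$. Pass to a quotient $M$ of $N$ with socle $L(\nu)$. Then \eqref{exception} holds.

Assume that there is $\kappa\in\seg\lambda\mu$ different from $\lambda$ and $\mu$. The triple $(\lambda,\kappa,\nu)$ is not of the form \eqref{exception}, so $\kappa$ occurs in $M$ by Step~2. Then $M$ has a submodule with head $L(\kappa)$, and this submodule has socle $L(\nu)$. We have $\mu\in\seg\kappa\nu$, and $(\kappa,\mu,\nu)$ is not of the form \eqref{exception} either. So $\mu$ occurs in that submodule, a contradiction.

Hence $\seg\lambda\mu=\{\lambda,\mu\}$, and $\cM(\lambda,\mu)$ is a non-split extension of $\det^i$ by $\det^{i+d}$ over $\C$. It follows that $(d,\dots,d)$ is an odd root. There are two possibilities:
\begin{itemize}
\item $n=1$ and $d=2$, where $\dim\g_1=1$;
\item $n=2$ and $d=-1$, where $\dim\g_{-1}=1$.
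\end{itemize}
Now $\cP(\lambda)$ is a quotient of the module induced from the $\g_0$-module $\det^i$. In the first case, its weights have degree at most $ni+2$. In the second case, they have degree at least $ni-2$. But $\det^{i+2d}$ has degree $ni+4$, respectively $ni-4$. This contradicts $x_{\nu\lambda}\neq0$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $|I|\leq p$. There is an equivalence $\Psi\colon\K_n(I)\mmod\to\cF_n(I)$ over $k$ which sends the irreducible module labelled by $\lambda$ to $L(\lambda)$ and satisfies $\Psi\theta_j\cong\Theta_j\Psi$ for $l<j<r$. If the standard or costandard $\K_n$-module labelled by $\lambda$ is a $\K_n(I)$-module, then $\Psi$ sends it to $\Delta(\lambda)$ or $\nabla(\lambda)$ respectively.
\end{thm}
\begin{proof}
\emph{Step 1: an integral form.} Let $R=\Z_p$. Take the idempotented $R$-form of $\cU$, with idempotents $1_\xi$ for $\xi\in\Z^n$, and let $S$ be its quotient by all $1_\xi$ with $\xi\notin I^n$. Divided powers of exponent at least $|I|$ vanish in $S$, so $S$ is a finitely generated $R$-module by the PBW theorem. For both fields, $\cF_n(I)$ is the category of finite dimensional $S\otimes_R\bF$-modules.

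By Corollary~\ref{simples} and lifting of idempotents, there are orthogonal idempotents $f_\lambda\in S$, for $\lambda\in\Lambda_n(I)$, such that $Sf_\lambda\otimes k$ is the projective cover of $L(\lambda)$ in $\cF_n(I)$. Put $f=\sum f_\lambda$ and $A=fSf$. Then $SfS=S$, so $A$ is Morita equivalent to $S$.

By Theorem~\ref{irred} we have $\dim f_\lambda\cL(\mu)=\delta_{\lambda\mu}$. Thus $Sf_\lambda\otimes\C$ is the projective cover of $\cL(\lambda)$ in the complex category $\cF_n(I)$. Theorem~\ref{complex} and Lemma~\ref{face}(3) now give an isomorphism
\begin{equation}\label{generic}
A\otimes\C\cong\K_n(I),\qquad f_\lambda\mapsto e_\lambda .
\end{equation}

\emph{Step 2: the structure constants of $A$.} The dimension of $f_\nu Af_\lambda\otimes k$ is the multiplicity of $L(\nu)$ in a $\lambda$-local module. By Theorem~\ref{key} it is at most $1$. If it equals $1$, then $x_{\nu\lambda}\neq0$ and $\seg\lambda\nu\subseteq\Lambda_n(I)$, so $f_\nu Af_\lambda\otimes\C\neq0$ by \eqref{generic}. Hence each $f_\nu Af_\lambda$ is free of rank at most one over $R$. Choose generators $a_{\nu\lambda}$, with $a_{\lambda\lambda}=f_\lambda$.

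Suppose that $a_{\nu\mu}a_{\mu\lambda}=c\,a_{\nu\lambda}\neq0$. Then $\mu\in\seg\lambda\nu$ by \eqref{generic}. The module $(Af_\lambda/Aa_{\mu\lambda})\otimes k$ is $\lambda$-local, and $\mu$ does not occur in it. By Theorem~\ref{key}, neither does $\nu$. This means that $c\in R^\times$.

\emph{Step 3: the bimodules.} Let $l<j<r$. For an $S$-lattice $M$, let $\Theta_jM$ be the summand of $M\otimes V$ on which $\Omega-j$ is nilpotent modulo $p$. This is an exact endofunctor of $S$-lattices. It commutes with base change to $k$ and to $\C$, because $j$ is the only element of $I$ in its residue class.

By Step~2 and Morita equivalence, $Sf$ is a lattice. Put $B=f\,\Theta_j(Sf)$. Over both fields, the bimodule $B\otimes\bF$ represents $\Theta_j$ on $\cF_n(I)$. So $B\otimes\C\cong G_j(I)$, compatibly with \eqref{generic}.

By Lemma~\ref{thetalocal} and Nakayama's lemma, $Bf_\lambda$ is zero or a torsion-free quotient of $Af_{t_{j-1}\lambda}$. The non-zero images of the elements $a_{\nu,t_{j-1}\lambda}$ form a basis of it. In this basis, the non-zero structure constants of the left action are units by Step~2.

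Again by Step~2, right multiplication by $a_{\mu\lambda}$ is a map $Af_\mu\to Af_\lambda$ with torsion-free cokernel. By exactness of $\Theta_j$, the same holds for the induced map $Bf_\mu\to Bf_\lambda$. Since each $f_\nu Bf_\lambda$ has rank at most one, the non-zero structure constants of the right action are units too.

\emph{Step 4: rescaling.} Over $\C$, each basis element $a$ of $A$ or $B$ is a multiple $u(a)\in\C^\times$ of a basis diagram. If $aa'=c\,a''\neq0$, then $c=u(a)u(a')/u(a'')$, and we have shown that $c\in R^\times$.

The group $k^\times$ is divisible. Hence the reduction map $R^\times\to k^\times$ extends to a group homomorphism $\varphi\colon\C^\times\to k^\times$. The elements $a\otimes\varphi(u(a))^{-1}$ then multiply exactly like the diagrams. We obtain compatible isomorphisms $A\otimes k\cong\K_n(I)$ and $B\otimes k\cong G_j(I)$, for all $l<j<r$. This yields $\Psi$ and the isomorphisms $\Psi\theta_j\cong\Theta_j\Psi$.

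\emph{Step 5: Kac modules.} The projective cover of $L(\lambda)$ in $\cF_n(I)$ is multiplicity free, so a $\lambda$-local object is determined by its composition factors. Suppose that the standard module labelled by $\lambda$ is a $\K_n(I)$-module. Its image under $\Psi$ is $\lambda$-local. By Theorems~\ref{complex} and~\ref{irred}, this image has the character of $\Delta(\lambda)$, so it is isomorphic to $\Delta(\lambda)$. The argument for $\nabla(\lambda)$ is dual.
\end{proof}

\section{Applications and consequences}

\subsection{Optimality of the bounds}
The next proposition completes the proofs of Theorems~\ref{A} and~\ref{B}.

\begin{prop}
Let $n\geq2$.
\begin{enumerate}
\item For $\lambda=\{0\}\cup\{p+1,\dots,p+n-1\}\in\Lambda_n([0,p+1])$, the module $\overline{\cL}(\lambda)$ is reducible.
\item If $|I|>p$, then $\cF_n(I)$ has more irreducible objects over $k$ than $\K_n(I)\mmod$.
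\end{enumerate}
\end{prop}
\begin{proof}
(1) The lowest component of $\overline{\cL}(\lambda)$ has the character of $S^p(U^*)\otimes\det^p$. It is therefore a reducible $GL_n$-module.

(2) For $\lambda\in\Lambda_n(I)$, the module $L(\lambda)$ is a composition factor of $\overline{\cL}(\lambda)$, so it lies in $\cF_n(I)$. Now let $U^{[1]}$ be the Frobenius twist of $U$. The subalgebra $[\g_1,\g_{-1}]=\mathfrak{sl}_n$ acts by zero on $U^{[1]}\otimes\det^{r-p}$. So this is an irreducible $P(n)$-module $L(\mu)$ on which $\g_{\pm1}$ act by zero. Its coordinates are $r-p$ and $r$, so it lies in $\cF_n(I)$. But $r+n-1\in\scap(\mu)$, and thus $\mu\notin\Lambda_n(I)$.
\end{proof}

\begin{rem}
The answer to the question of the introduction is thus complete for the categories $\cF_n(I)$. We do not know whether the Serre subcategory generated by all the irreducible modules of Theorem~\ref{A} together is also described by a quotient of $\K_n$.
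\end{rem}

\subsection{Irreducible characters}
Since $\scap(\lambda)\subseteq\lambda$, Theorem~\ref{irred} has the following special case.

\begin{cor}
If $\lambda_1-\lambda_n\leq p$, that is, if the highest weight of $L(\lambda)$ lies in the closed fundamental alcove of $GL_n$, then $L(\lambda)$ has the same character as $\cL(\lambda)$.
\end{cor}

The complex characters are determined by the decomposition numbers of \cite{BDE19}.

\subsection{Extensions between irreducibles}

\begin{cor}
Let $|I|\leq p$ and $\lambda,\nu\in\Lambda_n(I)$. Then, over $k$,
\[
\dim\Ext^1_{\cF_n}(L(\lambda),L(\nu))=\begin{cases}1&\text{if $\lambda\neq\nu$ and $\seg\lambda\nu=\{\lambda,\nu\}$,}\\0&\text{otherwise.}\end{cases}
\]
\end{cor}
\begin{proof}
As $\cF_n(I)$ is closed under extensions, we may compute in $\K_n(I)\mmod$. The radical of $\K_n(I)$ modulo its square has as a basis those $x_{\nu\lambda}$, $\nu\neq\lambda$, which admit no non-trivial factorization.
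\end{proof}

These diagrams are listed explicitly in \cite[\S7.4]{Neh23}, where they are called primitive.

\subsection{Tensor powers of $V$}

\begin{cor}
Let $p>2d$. The indecomposable summands of $V^{\otimes d}$ over $k$ are reductions of those over $\C$, and the homomorphism spaces between them have the same dimensions. In particular, $\dim\End_{P(n)}(V^{\otimes d})$ is the same over $k$ and over $\C$.
\end{cor}
\begin{proof}
Take $I=[-d,d]$. Over both fields, $V^{\otimes d}$ is the direct sum of the modules $\Theta_{j_d}\cdots\Theta_{j_1}\bF$ with $|j_s|<s$. These are local by Lemma~\ref{thetalocal}, and they correspond to each other under reduction by \eqref{red}.

Let $N$ and $N'$ be non-zero modules in $\cF_n(I)$ which are $\lambda$-local and $\lambda'$-local. Then $\dim\Hom(N,N')\leq1$. By Theorem~\ref{main}, equality holds exactly when $\lambda$ occurs in $N'$ and every $\nu$ which occurs in $N'$ and satisfies $\lambda\in\seg{\lambda'}\nu$ also occurs in $N$. The same criterion holds over $\C$.
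\end{proof}

\appendix
\section{Proof of Lemma~\ref{commute}}\label{app}

Let $V'\subset V$ be the natural module of $P(n-1)$, and let $\Omega'$ be the corresponding operator. Below, the indices $a$ and $b$ run over the basis of $V'$.

By \eqref{newcaps} and Corollary~\ref{multp}, all coordinates in $\Theta_jM$ are at least $l$. A homogeneous vector $w\in E_l\Theta_jM$ has the form
\[
w=m\otimes v_{\bar n}+\sum_bm_b\otimes v_b,\qquad m\in E_{l+1}M,\quad m_b\in E_lM .
\]
The rule $\pi(w)=\sum_bm_b\otimes v_b$ defines a $P(n-1)$-homomorphism to $E_lM\otimes V'$.

The element $X_{\bar nb}$ lowers the last coordinate, so it kills $w$ and all $m_a$. Also $X_{\bar nb}v_a=\delta_{ab}v_{\bar n}$ and $X_{\bar nb}v_{\bar n}=0$. The equation $X_{\bar nb}w=0$ therefore reads $X_{\bar nb}m+(-1)^{(1+|b|)|m_b|}m_b=0$. Since $|m_b|=|m|+1+|b|$, this is equivalent to
\begin{equation}\label{sign}
(-1)^{|b|+(1+|b|)|m|}X_{\bar nb}m=m_b .
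\end{equation}
Substituting \eqref{sign} into \eqref{Omega} gives $\pi(\Omega w)=(\Omega'+1)\pi(w)$. Hence $\pi$ maps $E_l\Theta_jM$ to $\Theta_{j-1}E_lM$.

Suppose that $\pi(w)=0$. Then $X_{\bar nb}m=0$ for all $b$ by \eqref{sign}, and so $\Omega w=X_{nn}m\otimes v_{\bar n}=(l+1)w$. As $j\neq l+1$ in $\bF$, we get $w=0$. Thus $\pi$ is injective.

It remains to compare dimensions. By exactness we may assume that $M=L(\kappa)$. Every element of $\Lambda_{n-1}$ is $\partial_l\mu$ for a unique $\mu$ with $l\in\scap(\mu)$. By \eqref{mult}, Corollary~\ref{multp} and Lemma~\ref{face}(2), the multiplicity of $L(\partial_l\mu)$ is at most one on both sides. It equals one in $E_l\Theta_jM$ exactly when $\kappa=t_j\mu$. It equals one in $\Theta_{j-1}E_lM$ exactly when $l\in\scap(\kappa)$ and $\partial_l\kappa=t_{j-1}\partial_l\mu$. Since $j\geq l+2$, the operation $t_j$ does not touch the small cap at $l$, and $\partial_lt_j\mu=t_{j-1}\partial_l\mu$. So the two conditions are equivalent, and $\pi$ is an isomorphism. \qed

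\end{document}
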